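\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\thm}[1]{\medskip\noindent{\bf #1:}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Summing the genus expansion of the real symmetric\\ and general $\beta$ Gaussian matrix models in an external source}

\vskip 8mm
{\bf Abstract}
\end{center}

The Gaussian matrix model in an arbitrary external source is considered for real symmetric matrices, and more generally for every Dyson index $\beta>0$. We prove that its expansion over orientable and non-orientable topologies, stopped at order $k$, has a remainder of size at most $C^{k+1}k!\,L^{-k}$, where $L$ is the number of levels in the spectral window. The constant does not depend on the size of the matrix, on the source, or on the position in the spectrum. Non-perturbative corrections are therefore exponentially small in $L$. For the Fourier transforms of the correlation functions the sum over genera converges, and it is exact up to a fixed fraction of the Heisenberg time. At the critical point where a gap closes it is exact at all times. At that point and at the edge, the expansion of the resolvents is Borel summable to the true correlation functions.

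\section{Introduction}

Gaussian Hermitian matrices generate intersection numbers when their spectrum is examined near a critical point. The edge of the semicircle gives the numbers of Witten and Kontsevich \cite{Witten,Kontsevich,Okounkov}. An external source tuned to close a gap \cite{BH98} gives those of 3-spin curves \cite{BH07}. The generating functions are the Fourier transforms $U(s_1,\dots,s_n)$ of the correlation functions, which are known in this case as explicit integrals.

Br\'ezin and Hikami \cite{BH08} carried this construction over to non-orientable surfaces by using antisymmetric matrices, for which a Harish-Chandra formula exists. They set aside the real symmetric matrices, which have no such formula. For real symmetric matrices, and for general $\beta$, the terms of the genus expansion follow from loop equations \cite{CE}; see \cite{CGGO} for their relation to moduli spaces of Klein surfaces. The resulting series is only formal. One would like to know how accurately it describes the spectrum, and whether the sum over topologies can recover the spectrum entirely. The same question arises in quantum chaos and in two-dimensional gravity \cite{SSYY}.

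Several partial answers are known. The expansion is asymptotic at each fixed order for one-cut $\beta$-ensembles on the macroscopic scale \cite{BG}. For the classical Gaussian ensembles there are remainder bounds explicit in the order \cite{Parraud,CGV}, which do not reach the scale of the level spacing. For $\beta=2$ the coefficients of topological recursion grow at most factorially \cite{BEG}. With a source and general $\beta$, the Gaussian fluctuations are known on mesoscopic scales \cite{HL}. The ordinary edge has exact probabilistic formulae \cite{GS,GXZ}, recently related to the topological expansion \cite{Xu}, and it is characterized by its dynamics \cite{HZ} and, for rational $\beta$, by its loop equations \cite{BoH}. At a closing gap the real symmetric statistics are universal \cite{CEKS,EHR}, but those works give no formula for them.

In this article we bound the remainder at every order and on every scale, for all $\beta>0$ and with no assumption on the source (Theorem 1). The bound is strong enough to sum the series for $U(s_1,\dots,s_n)$ (Theorem 2). The reason is simple: the divergence of the coefficients is factorial, and the Fourier transform divides by a factorial which is larger when the density of states is unbounded. We then apply this to the closing of a gap (Theorem 3) and to Borel summation (Theorem 4).

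\section{Genus expansion}

Let $A$ be a real diagonal $N\times N$ source with entries $a_1,\dots,a_N$. For $\beta=1,2,4$ the matrix $H$ is real symmetric, Hermitian or quaternionic Hermitian, with weight $\exp[-\frac{\beta}{4T}\tr(H-A)^2]$. Its eigenvalues are the positions at time $T$ of Dyson's motion
\be
d\la_i=\sqrt{2/\beta}\,dB_i+\sum_{j\ne i}\frac{d\tau}{\la_i-\la_j},\qquad \la_i(0)=a_i .
\ee
This equation has a unique ordered solution for every $\beta>0$ and every source \cite{CL}. We take it as the definition of the model, and write $\tr f(H)=\sum_i f(\la_i(T))$.

For non-real $z$ let $m_\tau(z)=\sum_i(\la_i(\tau)-z)^{-1}$. It\^o's formula gives
\be\label{ito}
dm=(mm'+\kappa m'')\,d\tau+dM,\qquad \kappa=\frac1\beta-\frac12,
\ee
where $dM=-\sqrt{2/\beta}\sum_i(\la_i-z)^{-2}dB_i$. The covariation of $M(z_1)$ and $M(z_2)$ is $\frac2\beta\partial_1\partial_2\,m[z_1,z_2]\,d\tau$, with the notation $f[z_1,z_2]=(f(z_1)-f(z_2))/(z_1-z_2)$. The quantities to be expanded are the cumulants
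\be
W_n(z_1,\dots,z_n)=\langle m_T(z_1)\cdots m_T(z_n)\rangle_c .
\ee

The planar term is the unique solution of
\be\label{planar}
w_\tau(z)=m_0\big(z+\tau w_\tau(z)\big),\qquad \im z\,\im w_\tau(z)>0 .
\ee
It is the Stieltjes transform $\int\rho_\tau(d\la)/(\la-z)$ of a positive measure of mass $N$, and $\partial_\tau w=ww'$ \cite{Biane}. For $\tau\le\tau'$ put
\be
\Phi_{\tau,\tau'}(z)=z+(\tau'-\tau)w_{\tau'}(z).
\ee
By (\ref{planar}), $w_\tau\circ\Phi_{\tau,\tau'}=w_{\tau'}$. Hence $\Phi_{\tau,\tau'}$ maps each half-plane injectively into itself.

The other terms $W_{g,n}$ have genus $g=0,\frac12,1,\dots$, and we call $2g-2+n$ their order. Set $W_{0,1}=w$, and $W_{g,n}=0$ for $g<0$. With $I=\{1,\dots,n\}$ define, at each time $\tau$,
\be\label{source}
\begin{split}
S_{g,n}(z_I)=\sum_{j}\partial_j\Big[&\tfrac12W_{g-1,n+1}(z_j,z_I)+\kappa\,\partial_jW_{g-\frac12,n}(z_I)\\
&+\tfrac12{\sum}'\,W_{g_1,|J|+1}(z_j,z_J)\,W_{g_2,|J'|+1}(z_j,z_{J'})\Big]\\
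+\frac2\beta\sum_{i<j}\partial_i\partial_j&\,\frac{W_{g,n-1}(z_{I\setminus j})-W_{g,n-1}(z_{I\setminus i})}{z_i-z_j}.
\end{split}
\ee
The primed sum runs over $g_1+g_2=g$ and $J\sqcup J'=I\setminus j$, omitting the terms with a factor $W_{0,1}$. For $(g,n)\neq(0,1)$ the recursion is
\be\label{rec}
W_{g,n}(T;z_I)=\int_0^T S_{g,n}\big(\tau;\Phi_{\tau,T}(z_1),\dots,\Phi_{\tau,T}(z_n)\big)\prod_j\Phi_{\tau,T}'(z_j)\,d\tau .
\ee
It solves $\partial_\tau W_{g,n}=\sum_j\partial_j\big(w(z_j)W_{g,n}\big)+S_{g,n}$ with zero initial value. The $\kappa$ term adds a crosscap, and the half-integer genera vanish for $\beta=2$. With $\Phi=\Phi_{0,T}$ the two terms of order zero are
\be\label{zero}
W_{\frac12,1}=\kappa\,\frac{\Phi''}{\Phi'},\qquad W_{0,2}=\frac2\beta\,\partial_1\partial_2\log\Phi[z_1,z_2].
\ee

\section{Bound on the remainder}

The number of levels seen from the point $z=x+i\eta$ is
\be
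L(z)=\im z\,\im w_T(z)=\int\frac{\eta^2\,\rho_T(d\la)}{(\la-x)^2+\eta^2}.
\ee
Its inverse is the parameter of the expansion.

\thm{Theorem 1} {\it For every $\beta>0$ and $n\ge1$ there is a constant $C=C(\beta,n)$ with the following property. For all $N$, $T$ and $A$, all non-real $z_1,\dots,z_n$ and all integers $k\ge0$,
\be\label{main}
\Big|W_n(z_I)-\sum_{g:\ 2g-2+n<k}W_{g,n}(z_I)\Big|\le\frac{C^{k+1}\,k!}{L^k\prod_j|\im z_j|},\qquad L=\min_jL(z_j).
\ee
The term $W_{g,n}$ of order $k$ obeys the same bound.}

\medskip
The proof is in appendices A and B. The points may lie in either half-plane, at any distance from one another. They may be near the bulk, an edge, a closing gap, or any other singularity produced by the source.

Taking $k=\lfloor L/(eC)\rfloor$ makes the right-hand side at most
\be\label{opt}
C'e^{-cL}\prod_j|\im z_j|^{-1}.
\ee
For $T=1/N$, a bounded source and fixed $z_j$, the number $L$ is of order $N$. The $1/N$ expansion is then of Gevrey class one and accurate to $e^{-cN}$. We shall see below that (\ref{opt}) cannot be improved except for the constants.

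\section{Convergence for the evolution operators}

Following \cite{BH08}, we consider the connected evolution operators
\be
U(s_1,\dots,s_n)=\langle\tr e^{is_1H}\cdots\tr e^{is_nH}\rangle_c .
\ee
We call a sequence of models a {\it scaling limit} if two conditions hold.

(i) For some real constants $c_N$, the functions $w_T-c_N$ converge locally uniformly in the upper half-plane to a function $w$ with $\im w>0$.

(ii) Every $W_{g,n}$ with $(g,n)\ne(0,1)$ converges locally uniformly.

\noindent We keep the notation $W_{g,n}$ for the limits, with $W_{0,1}=w$. The second condition is usually automatic.

\thm{Lemma 1} {\it If $T\to\infty$ and $w$ is not constant, then (i) implies (ii). The limits are given by (\ref{source}) and (\ref{rec}), with $\Phi_{T-\sigma,T}(z)$ replaced by $z+\sigma w(z)$ and $\sigma$ integrated over $(0,\infty)$; in (\ref{zero}), $\Phi$ is replaced by $w$. The bulk sequence $A=0$, $T=N/v^2$ is also a scaling limit, with $w=iv$.}

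\medskip
The proof is in appendix C. The density of states far from the real axis is measured by
\be
v_\infty=\liminf_{\eta\to\infty}\ \inf_{x}\ \im w(x+i\eta)\in[0,\infty].
\ee
For a constant density $\rho$ one has $v_\infty=\pi\rho$, which is half the Heisenberg time.

\thm{Theorem 2} {\it There is $c=c(\beta,n)>0$ such that the following holds in every scaling limit. Let $f_j(x)=\int\hat f_j(s)e^{isx}ds$, where the $\hat f_j$ are smooth and supported in $[-S,S]$ with $S<c\,v_\infty$. Then
\be\label{sum}
\lim\int U(s_1,\dots,s_n)\prod_j\hat f_j(s_j)\,ds_j=\sum_{g=0,\frac12,1,\dots}\ \oint W_{g,n}(z_I)\prod_j f_j(z_j)\frac{dz_j}{2\pi i}.
\ee
The limit exists and the series converges absolutely. Each contour consists of the lines $\im z=\pm\eta$, run clockwise around the real axis, for any $\eta>0$.}

\medskip
To prove this, note first that the $f_j$ are entire, decrease rapidly on horizontal lines, and satisfy $|f_j(z)|\le C_f\,e^{S|\im z|}(1+|z|)^{-2}$. At finite $N$, Cauchy's formula shows that the integral on the left of (\ref{sum}) equals $\oint W_n\prod_jf_j\,dz_j/2\pi i$. We insert (\ref{main}).

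On a fixed horizontal line, Harnack's inequality bounds $1/L(z)$ and $|w_T-c_N|$ by a multiple of $1+|z|^2$, uniformly along the sequence. The constants $c_N$ integrate to zero. For fixed $k$ and $\eta$ we may therefore pass to the limit, by dominated convergence, in each term and in the bound on the remainder.

Now fix $v<v_\infty$ and take $\eta=k/(nS)$. For large $k$ the limiting value of $L$ on the contour is at least $v\eta$. The remainder and the term of order $k$ are thus at most a constant times
\be\label{geom}
C^{k}\,k!\,(v\eta)^{-k}\,e^{nS\eta}\le\Big(\frac{CenS}{v}\Big)^k .
\ee
This decreases geometrically if $S<v/(Cen)$, which proves the theorem with $c=1/(Cen)$.

\medskip
Let us test the result in the bulk, where $w=iv$. The recursion is then invariant under translations, and the terms of order $\ge0$ vanish when all the points lie in the same half-plane. For $\im z_1>0>\im z_2$, homogeneity gives $W_{g,2}=b_g\,v^{-2g}y^{-2g-2}$ with $y=-i(z_1-z_2)$. The first coefficients are $b_0=2/\beta$ and $b_{1/2}=-4\kappa/\beta$. By Theorem 2, for $|s_j|<cv$ the limit of $U(s_1,s_2)$ is $\delta(s_1+s_2)\mathcal K(s_1)$, where the form factor is the convergent series
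\be\label{ff}
\mathcal K(s)=\sum_g\frac{b_g\,|s|^{2g+1}}{(2g+1)!\,v^{2g}}=\frac2\beta|s|\Big(1-\kappa\frac{|s|}{v}+\cdots\Big).
\ee
An induction in (\ref{source}) shows that $\beta b_g$ is a polynomial of degree at most $2g$ in $1/\beta$, which is the form conjectured in \cite{FJM}. For $\beta=1$, (\ref{ff}) agrees with the classical expression $2|s|-|s|\log(1+|s|/v)$.

For $\beta=2$ the sine kernel gives $\mathcal K(s)=\min(|s|,2v)$, and hence
\be
W_2(i\eta,-i\eta)\longrightarrow\frac{1-e^{-4L}}{4\eta^2},\qquad L=v\eta .
\ee
All the $b_g$ with $g>0$ vanish. The error $e^{-cL}$ in (\ref{opt}) is therefore really present, and the series misses the plateau. A restriction $S<cv_\infty$ is necessary in Theorem 2.

\section{The closing of a gap}

When $v_\infty=\infty$ the restriction disappears. This is what happens where a gap closes.

Take a gap between two consecutive eigenvalues of the source, and let $p_l=\sum_ja_j^{-l}$. Place the origin at the point of the gap where $p_3=0$, and choose the unit of energy so that $p_4=p_2^4$. We fix a real $t$ and assume that
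\be\label{lind}
\max_j a_j^{-4}/p_4\to0,\qquad T=1/p_2+t .
\ee
Finally we replace $H$ by $H+Tp_1$, which centers the spectrum at the critical point. The simplest example is $a_j=\pm N^{3/4}$ with equal multiplicities and $T=N^{1/2}+t$.

\thm{Theorem 3} {\it Under (\ref{lind}) the models form a scaling limit, in which $w(z)$ is the root in the upper half-plane of
\be\label{cubic}
w^3+tw+z=0 .
\ee
For every $\beta>0$, every $n$ and every $S$, the limit of $U(s_1,\dots,s_n)$ is given by the convergent series (\ref{sum}). Its term of order $k\ge1$ is at most $(C k^{-1/3})^k$, with $C$ depending on $\beta,n,t$ and the $f_j$.}

\medskip
Indeed, put $T_c=1/p_2$ and $x_j=T_c/a_j$. Then $\sum x_j^2=T_c$, $\sum x_j^3=0$, $\sum x_j^4=1$ and $\max|x_j|\to0$. It follows that $T_c\to\infty$ and that, before the final translation and locally uniformly in $\zeta$,
\be
m_0(T_c\zeta)=p_1+\zeta+\frac{\zeta^3+o(1)}{T_c},\qquad
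T_c\zeta-Tm_0(T_c\zeta)=-Tp_1-t\zeta-\zeta^3+o(1).
\ee
For $\im z>0$ equation (\ref{cubic}) has no real root, so by continuity from large imaginary $z$ it has exactly one root in the upper half-plane. By Hurwitz's theorem and the uniqueness in (\ref{planar}), the centered function $w_T-p_1$ converges to this root. Lemma 1 therefore applies.

For large $|z|$ the root is close to $e^{i\pi/3}z^{1/3}$, so that $\im w\ge c|z|^{1/3}$. Thus $v_\infty=\infty$. Moreover one may replace $v$ by $c\eta^{1/3}$ in (\ref{geom}), which gives the stated rate.

\medskip
These series determine all the limiting correlation functions. A continuous function of compact support can be approximated by the functions of Theorem 2 in the norm $\sup(1+x^2)|f(x)|$, and $\sum_i(1+\la_i^2)^{-1}=\im m_T(i)$ has bounded moments by appendix A. For $\beta=1$ the example $a_j=\pm N^{3/4}$ is the reference ensemble of \cite{CEKS}. Through the universality theorems of \cite{CEKS,EHR}, the sum over orientable and non-orientable topologies thus gives the cusp statistics of the real symmetric ensembles considered there.

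The terms are conveniently computed in the variable $w$, since $z+\sigma w=-w^3-(t-\sigma)w$. With $D=3w^2+t$ one finds
\be
W_{\frac12,1}=\frac{6\kappa w}{D^2},\qquad
W_{0,2}=-\frac2\beta\,\partial_{z_1}\partial_{z_2}\log(w_1^2+w_1w_2+w_2^2+t),
\ee
and one integration over $\sigma$ gives
\be
W_{1,1}=-\frac1D\,\partial_w\Big[\frac{\beta^{-1}+6\kappa^2}{2D^2}-\frac{(3\beta^{-1}+30\kappa^2)w^2}{D^3}\Big].
\ee

At $t=0$ homogeneity and reflection symmetry give $W_{g,1}(i\eta)=ic_g\,\eta^{(1-8g)/3}$ with $c_g$ real. By Theorem 1, $|c_g|\le C^{2g+1}(2g)!$. The limit of the one-point evolution operator is therefore, for $s\neq0$,
\be\label{one}
U(s)=\sum_g\frac{c_g\,|s|^{(8g-4)/3}}{\Gamma\big(\frac{8g-1}3\big)}
=\frac{|s|^{-4/3}}{\Gamma(-\frac13)}+\frac{2\kappa}3-\frac{1+2\kappa+28\kappa^2}{12\,\Gamma(\frac13)}\,|s|^{4/3}+\cdots
\ee
Apart from its first term, this is an entire function of $|s|^{4/3}$. For $\kappa=0$ the displayed terms are those of
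\be
-3^{-1/3}|s|^{-4/3}\,{\rm Ai}\Big(-\frac{|s|^{8/3}}{4\cdot3^{1/3}}\Big),
\ee
the Airy function which generates the 3-spin numbers \cite{BH07,BH08}. For real symmetric matrices the projective plane contributes $\frac13$, and genus one contributes $-\frac34|s|^{4/3}/\Gamma(\frac13)$.

\section{Borel summation}

The series for the resolvents can also be summed. We treat together the gap closing at $t=0$, for which we set $\gamma=4/3$, and the edge, for which we set $\gamma=3/2$. The edge is the sequence $T=N^{1/3}$, $a_j=-2N^{2/3}$; here (\ref{planar}) is a quadratic equation and the limit is $w=\sqrt z$. In both cases the recursion is homogeneous:
\be
W_{g,n}(Rz_I)=R^{-n-\gamma(2g-2+n)}\,W_{g,n}(z_I).
\ee

\thm{Theorem 4} {\it Let $\beta>0$, and let $z_1,\dots,z_n$ be non-zero and purely imaginary. In these two limits, $W_n(z_I)-\delta_{n,1}w_T(z_1)$ converges to
\be
\int_0^\infty e^{-y}B(y)\,dy,\qquad B(y)=\sum_{g:\ 2g-2+n\ge0}W_{g,n}(z_I)\,\frac{y^{2g-2+n}}{(2g-2+n)!}.
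\ee
The series $B$ converges near $y=0$ and continues analytically along the positive axis.}

\medskip
We use Watson's theorem \cite{Sokal}. Suppose that $F(x)$ is holomorphic in an unbounded sector $|\arg x|<\frac\pi2+\epsilon$ and satisfies $|F(x)-\sum_{l<k}F_lx^l|\le C^{k+1}k!|x|^k$ there for all $k$. Then for $x>0$ it is the Borel sum of $\sum F_lx^l$.

By (\ref{main}) with $k=0$, the functions $W_n-\delta_{n,1}w_T$ form a normal family. Let $\widetilde W$ be any subsequential limit, and put $F(x)=R^n\widetilde W(Rz_I)$ with $x=R^{-\gamma}$. For $|\arg R|<5\pi/12$ the points $Rz_j$ stay in a cone around the imaginary axis, where $L\ge c|R|^\gamma$. Theorem 1 then gives Watson's estimate in the sector $|\arg x|<5\pi\gamma/12$, and $5\pi\gamma/12>\pi/2$. Setting $x=1$ identifies every subsequential limit, and the theorem follows.

\section{Conclusion}

For the Gaussian model in an arbitrary source, and for any $\beta$, the genus expansion is accurate up to terms exponentially small in the number of levels observed. In the bulk these terms contain information which the series does not have. At an edge or a closing gap the number of levels grows faster than the width of the window, and the coefficients then determine the correlation functions completely. The generating functions of \cite{BH08} thus have a convergent counterpart for real symmetric matrices, although no Harish-Chandra formula is available.

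We have not found the best constant $c$ in Theorem 2. We have not treated the higher critical points, which require complex sources, and we do not construct cohomology classes for the coefficients.

\appendix
\section*{Appendix A: an a priori bound}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

Let $\delta_\tau=m_\tau-w_\tau$. In this appendix the constants depend only on $\beta$.

\thm{Lemma 2} {\it For all $N,T,A$, all non-real $z$ and all $K>0$,
\be
{\rm Prob}\big(|\im z|\,|\delta_T(z)|>K\big)\le Ce^{-cK^2}.
\ee}

Following the characteristics is the method of \cite{HL}; a bound of this type for $\beta$-ensembles is proved in \cite{BMP}. We need it uniformly in the source, so we give a proof.

Let $z=x+i\eta$ with $\eta>0$, and put
\[
v=\im w_T(z),\quad z_\tau=\Phi_{\tau,T}(z),\quad \eta_\tau=\eta+(T-\tau)v,\quad L_\tau=v\eta_\tau,\quad L=L_T .
\]
Then $\dot z_\tau=-w_\tau(z_\tau)$ and $d\tau/\eta_\tau^2=-dL_\tau/L_\tau^2$. We first suppose that $K_0\le K\le c_0L$, with $K_0$ large and $c_0$ small.

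Let $\chi_\tau=\delta_\tau-\kappa\Phi_{0,\tau}''/\Phi_{0,\tau}'$. By Koebe's theorem, the subtracted term is at most $3|\kappa|/\im\zeta$ at the point $\zeta$. Equation (\ref{ito}) gives
\be\label{chi}
d\chi=\big[(w\chi)'+\delta\delta'+\kappa\delta''\big]d\tau+dM,\qquad\chi_0=0 .
\ee
Let $u=(\zeta-z_\tau)/(\zeta-\bar z_\tau)$, and let $\|\cdot\|_r$ be the $L^2$ norm, for the area measure in $\zeta$, on the disc $|u|<r$. We follow $Y_\tau=\|\chi_\tau\|_{1/4}^2$.

\medskip\noindent{\it The transport term.} The term $(w\chi)'$ transports the form $\chi\,d\zeta=F\,du$ along $\dot\zeta=-w_\tau(\zeta)$. In the coordinate $u$ this flow is $\dot u=u\,p(u)$, with
\be
p=-2i\eta_\tau\int\frac{\rho_\tau(d\la)}{(\la-\zeta)\,|\la-z_\tau|^2}.
\ee
The real part of $p$ is positive, and
\be
\alpha_\tau:=\re p(0)=2\eta_\tau^2\int\frac{\rho_\tau(d\la)}{|\la-z_\tau|^4}\le\frac{2v}{\eta_\tau}.
\ee
This term and the motion of the disc contribute to $dY/d\tau$ the flux $-\frac14\oint\re p\,|F|^2|du|$ through the circle $|u|=\frac14$. On that circle $\re p\ge\frac35\alpha$ by Harnack's inequality. The Taylor series of $F$ gives $Y\le\frac18\oint|F|^2|du|$. The contribution is therefore at most $-\alpha Y$.

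\medskip\noindent{\it The other terms.} Let $K_\tau=K(L_\tau/L)^{1/10}\le L_\tau$, and let $\tau_*$ be the first time at which $Y_\tau=K_\tau^2$. Before $\tau_*$ we have $\|\delta\|_{1/4}\le2K_\tau$, hence $\eta_\tau|\delta(z_\tau)|\le CK_\tau$ and $\eta_\tau\im m(z_\tau)\le CL_\tau$.

Both $f=m$ and $f=w$ obey Harnack's inequality and $|f'|\le\im f/\im\zeta$. It follows that $\|\delta\|_{4/9}\le CL_\tau$. The Cauchy--Schwarz inequality for the Taylor coefficients gives $\|\delta\|_{1/3}^2\le\|\delta\|_{1/4}\|\delta\|_{4/9}$. Consequently, on $|u|\le\frac14$,
\be\label{interp}
\eta_\tau^{l+1}|\delta^{(l)}|\le C\sqrt{K_\tau L_\tau},\qquad l=0,1,2 .
\ee
The terms $\delta\delta'+\kappa\delta''$ thus contribute at most $Ce_\tau$ to $dY/d\tau$, where $e_\tau=K_\tau^{5/2}L_\tau^{1/2}/\eta_\tau^2$.

The It\^o correction to $dY/d\tau$ is $q=\frac2\beta\sum_i\|(\la_i-\zeta)^{-2}\|_{1/4}^2$, and the quadratic variation of $Y$ has rate at most $4Yq$. For real $\la$,
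\[
2\eta_\tau^2|\la-z_\tau|^{-4}=|\la-z_\tau|^{-2}-\re(\la-z_\tau)^{-2}.
\]
Together with (\ref{interp}) this gives
\be
q\le C\Big(\frac{\im m(z_\tau)}{\eta_\tau}-\re m'(z_\tau)\Big)\le C\alpha+C\frac{\sqrt{K_\tau L_\tau}}{\eta_\tau^2}.
\ee

\medskip\noindent{\it The exit probability.} Up to a martingale, and for $0<\theta\le1$, we have shown that before $\tau_*$
\be
de^{\theta Y}\le\theta e^{\theta Y}\big[(C-Y+C\theta Y)\alpha+Ce_\tau\big]d\tau .
\ee
Fix $\theta=1/(2C)$. Since $\int_0^Te_\tau d\tau\le4K^2(K/L)^{1/2}$, we can choose $c_0$ so that $C\int_0^Te_\tau d\tau\le K^2/2$. The process $Z=\exp\theta(Y_\tau-C\int_0^\tau e)$ then satisfies, up to a martingale,
\be\label{Z}
dZ\le\alpha\,(C_1-Z)\,d\tau,\qquad Z_0=1\le C_1 .
\ee
All these processes are bounded at fixed $N$. For large $K_0$, on the event $\tau_*\le T$,
\be\label{exit}
Z_{\tau_*}\ge e^{\theta K^2/2}L_{\tau_*}/L\ge C_1 .
\ee

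By (\ref{Z}), the process $(Z-C_1)\exp\int_0^\tau\alpha$ stopped at $\tau_*$ is a supermartingale. Since $\alpha$ is deterministic, (\ref{exit}) implies $\langle Z_\tau1_{\tau<\tau_*}\rangle\le C_1$.

Next let $\ell=L/L_\tau\le1$, so that $\alpha\ell\le2\dot\ell$. Then $d(\ell Z)\le\dot\ell\,(Z+2C_1)d\tau$ up to a martingale, and the mean of $\ell Z$ at time $\tau_*\wedge T$ is at most $1+3C_1$. With (\ref{exit}) this gives ${\rm Prob}(\tau_*\le T)\le Ce^{-\theta K^2/2}$. Outside this event, $\eta|\delta_T(z)|\le CK$.

\medskip\noindent{\it Larger values of $K$.} Let $K\ge K_0$ and $K>c_0L$. If $K\ge c_0N$, the trivial bound $\eta|\delta|\le2N$ suffices. Otherwise, since $L(x+iy)$ increases to $N$ with $y$, there is $z'=x+i\eta'$ with $\eta'>\eta$ and $c_0L(z')=K$. The first case applies at $z'$.

For $f=m_T$ and $f=w_T$ the function $y\im f(x+iy)$ increases with $y$, so
\be
|f(z)-f(z')|\le\int_\eta^{\eta'}\im f(x+iy)\frac{dy}y\le\frac{\eta'\im f(z')}{\eta}.
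\ee
Hence $\eta|\delta_T(z)|\le CK$ outside an event of probability $Ce^{-\theta K^2/2}$. Adjusting the constants proves the lemma.

\section*{Appendix B: derivation of Theorem 1}
\setcounter{equation}{0}\renewcommand{\theequation}{B.\arabic{equation}}

The constants now depend on $\beta$ and $n$. We expand around a Gaussian process. Each step of the expansion loses some radius of analyticity, as in Ovsyannikov's proof of the Cauchy--Kovalevskaya theorem. The norms are chosen so that a loss $\Delta$ costs only $\Delta^{-2}$, whatever the degree of the observable.

\medskip\noindent{\it The expansion.} Let $\varphi_\tau$ be a primitive of $\delta_\tau$, taken modulo locally constant functions. By (\ref{ito}) its drift and its covariance rate are
\be
(w\varphi'+\kappa w')+b,\qquad \tfrac2\beta\,w[\zeta,\zeta']+Q,
\ee
where
\be
b=\tfrac12\varphi'^2+\kappa\varphi'',\qquad Q=\tfrac2\beta\,\varphi'[\zeta,\zeta'].
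\ee
Let $z_j(\tau)=\Phi_{\tau,T}(z_j)$ and $\eta_j(\tau)=|\im z_j(\tau)|$. An {\it observable} at time $\tau$ is a polynomial $G(\varphi)$ in finitely many derivatives $\varphi^{(l)}(z_j(\tau))$, $l\ge1$. We split the generator as $\cL^0+\cL^1$, with
\be
\cL^1G=DG[b]+\tfrac12D^2G[Q].
\ee
This is again an observable.

The kernel $w[\zeta,\bar\zeta']=\int\rho(d\la)(\la-\zeta)^{-1}(\la-\bar\zeta')^{-1}$ is positive. Thus $\cL^0$ generates a Gaussian process, whose transition operator is
\be
(\Pi_{\tau,\tau'}G)(\varphi)=\big\langle G(\varphi\circ\Phi+X)\big\rangle,\qquad\Phi=\Phi_{\tau,\tau'} .
\ee
Here $X$ is a Gaussian field. Integration along the characteristics shows that its mean is $\kappa\log\Phi'$ and its covariance is $\frac2\beta\log\Phi[\zeta,\zeta']$. The operator $\Pi_{\tau,\tau'}$ sends observables at time $\tau'$ to observables at time $\tau$.

Applying It\^o's formula to $(\Pi_{\tau,\tau'}G)(\varphi_\tau)$, and using $\varphi_0=0$, we obtain
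\be\label{duh}
\langle G(\varphi_{\tau'})\rangle=(\Pi_{0,\tau'}G)(0)+\int_0^{\tau'}\big\langle(\cL^1_\tau\Pi_{\tau,\tau'}G)(\varphi_\tau)\big\rangle\,d\tau .
\ee
We start from $G=\prod_j\varphi'(z_j)$ at time $T$ and iterate. For $T>\tau_1>\dots>\tau_k>0$ put
\be
G_k=\cL^1_{\tau_k}\Pi_{\tau_k,\tau_{k-1}}\cdots\cL^1_{\tau_1}\Pi_{\tau_1,T}\,G .
\ee
Then $\langle\prod_j\delta_T(z_j)\rangle=\sum_{l<k}M_l+R_k$, where
\be\label{MR}
M_k=\int(\Pi_{0,\tau_k}G_k)(0)\,d^k\tau,\qquad R_k=\int\langle G_k(\varphi_{\tau_k})\rangle\,d^k\tau .
\ee
For $k=0$ there is no integral, and $\tau_0=T$, $G_0=G$.

\medskip\noindent{\it The norms.} For non-real $z$ write $\varphi=\sum_l\varphi_lu^l$ in the coordinate $u=(\zeta-z)/(\zeta-\bar z)$, and set
\be
\|\varphi\|_{z,r}=\sum_{l\ge1}|\varphi_l|r^l .
\ee
We call the same sum, with $l=0$ included, the majorant of $\varphi$. Majorants are submultiplicative. For $z,z'$ in the same half-plane let $\varrho(z,z')=|z-z'|/|z-\bar z'|$, which is a metric. We need two inequalities.

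First, if $\Phi$ maps each half-plane holomorphically into itself, then
\be\label{bohr}
\|\varphi\circ\Phi\|_{z,r}\le\|\varphi\|_{\Phi(z),r},\qquad r\le\tfrac13 .
\ee
Indeed, in the two coordinates $\Phi$ reads $u\,h(u)$ with $|h|\le1$, by Schwarz's lemma. Bohr's theorem \cite{Bohr} states that the majorant of such an $h$ at radius $\frac13$ is at most one. This application of it is known \cite{BD}.

Second, the change of coordinate between two centers is a M\"obius map whose majorant is at most $\varrho+2r$ for $r\le\frac12$. Hence
\be\label{recenter}
\|\varphi\|_{z,r}\le\|\varphi\|_{z',\,\varrho(z,z')+2r}.
\ee

The points $z_j(\tau)$ may come close together, so we group them. Run the time backwards from $T$, starting with all the points active and with $r=28^{-n}$. Whenever two active points in the same half-plane have $\varrho\le10r$, deactivate one of them and multiply $r$ by $28$, repeating at once if necessary. This happens at most $n-1$ times. It defines a radius $r(\tau)\le1/28$ and a set of active points, with $\varrho>10r(\tau)$ between any two in the same half-plane. For $1\le\xi\le2$ put
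\be
\cN_{\tau,\xi}(\varphi)=\sum_{j\ {\rm active}}\|\varphi\|_{z_j(\tau),\,\xi r(\tau)} .
\ee
The discs in this sum are disjoint. We regard $\varphi$ as an arbitrary complex power series on each of them, modulo constants, and $\cN$ is a norm on this space.

When a point $z$ is deactivated in favor of $z'$, (\ref{recenter}) gives
\[
\|\varphi\|_{z,2r}+\|\varphi\|_{z',2r}\le2\|\varphi\|_{z',14r}\le\|\varphi\|_{z',28r}.
\]
Combining this with (\ref{bohr}) between the deactivations, we obtain
\be\label{mono}
\cN_{\tau',\xi}(\varphi\circ\Phi_{\tau,\tau'})\le\cN_{\tau,\xi}(\varphi),\qquad\tau\le\tau' .
\ee
The same argument shows that every $z_j(\tau)$ is interior to an active disc. Observables are therefore defined on our space, and we measure them by
\be
|G|_{\tau,\xi}=\sup_\varphi|G(\varphi)|\,e^{-\cN_{\tau,\xi}(\varphi)} .
\ee
For the initial observable, $|\varphi'(z_j)|\le C\cN_{T,1}(\varphi)/|\im z_j|$, and so $|G|_{T,1}\le C/\prod_j|\im z_j|$.

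\medskip\noindent{\it The Gaussian steps.} By Cauchy's formula, $\|\varphi\|_{z,1/14}$ is at most a constant times the average of $|\im\zeta||\varphi'(\zeta)|$ over the circle $|u|=\frac12$. Lemma 2, with the inequalities of Jensen and H\"older, gives
\be\label{apriori}
\langle\exp\cN_{\tau,2}(\varphi_\tau)\rangle\le C .
\ee
The same bound holds for $X$. Indeed the mean of $X'(\zeta)$ is at most $3|\kappa|/|\im\zeta|$ by Koebe's theorem, and its variance is
\be
\frac1{2\beta}\Big[\frac1{(\im\zeta)^2}-\frac{|\Phi'|^2}{(\im\Phi)^2}\Big]\le\frac1{2\beta(\im\zeta)^2}.
\ee
With (\ref{mono}) and the triangle inequality, it follows that
\be\label{Pi}
|\Pi_{\tau,\tau'}G|_{\tau,\xi}\le C\,|G|_{\tau',\xi}.
\ee
There is no loss of radius, and $C$ does not depend on $\tau'-\tau$.

\medskip\noindent{\it The interaction steps.} Fix $\tau$. Put $E(\tau)=\sum_j\eta_j(\tau)^{-2}$, and let dots denote derivatives of $\cN=\cN_{\tau,\xi}(\varphi)$ in $\xi$. On the disc centered at $z=z_j(\tau)$,
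\be
\partial_\zeta=\frac{(1-u)^2}{z-\bar z}\,\partial_u,\qquad \frac1{\zeta-\zeta'}=\frac{(1-u)(1-u')}{(z-\bar z)(u-u')} .
\ee
The majorants of $\varphi'$ and $\varphi''$ on this disc are thus at most $C\dot\cN/\eta_j$ and $C(\dot\cN+\ddot\cN)/\eta_j^2$.

The divided difference of $u^l$ is a sum of $l$ monomials of degree $l-1$. Hence the double majorant of $Q$, for two points of the same disc, is also at most $C(\dot\cN+\ddot\cN)/\eta_j^2$.

For two different active centers $i$ and $j$, we have $|\zeta-\zeta'|\ge c(\eta_i+\eta_j)$ on the discs of radius $4r(\tau)$. By Cauchy's formula the double majorant of $1/(\zeta-\zeta')$ is at most $C/(\eta_i+\eta_j)$, and that of $Q$ is at most $CE\dot\cN$.

Writing $\|Q\|$ for the sum of all these double majorants, we have shown that
\be\label{vertex}
\cN(b)+\|Q\|\le CE\,\big(\dot\cN^2+\ddot\cN+\dot\cN\big).
\ee
Cauchy's estimate in directions of unit norm bounds $DG$ and $D^2G$ at $\varphi$ by $e^2|G|_{\tau,\xi}\,e^{\cN}$. Expanding $Q$ in products of monomials, we obtain
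\be
|\cL^1G(\varphi)|\le CE\,|G|_{\tau,\xi}\,\big(\dot\cN^2+\ddot\cN+\dot\cN\big)e^{\cN}
=CE\,|G|_{\tau,\xi}\,(\partial_\xi^2+\partial_\xi)\,e^{\cN}.
\ee
Now $e^{\cN}$ is a power series in $\xi$ with non-negative coefficients. For $0<\Delta\le1$, its first two derivatives at $\xi$ are therefore at most $2\Delta^{-2}$ times its value at $\xi+\Delta$. This proves the key estimate
\be\label{key}
|\cL^1_\tau G|_{\tau,\xi+\Delta}\le C\,E(\tau)\,\Delta^{-2}\,|G|_{\tau,\xi},\qquad \xi+\Delta\le2 .
\ee

\medskip\noindent{\it End of the proof.} Since $\eta_j(\tau)=|\im z_j|+(T-\tau)|\im w_T(z_j)|$, we have $\int_0^TE\,d\tau\le n/L$. Apply (\ref{Pi}) and (\ref{key}) $k$ times with $\Delta=1/k$, then use (\ref{apriori}) and integrate over the ordered times in (\ref{MR}). The result is
\be\label{moments}
|M_k|+|R_k|\le C^{k+1}k^{2k}\,\frac{(n/L)^k}{k!}\prod_j\frac1{|\im z_j|}\le\frac{C'^{\,k+1}\,k!}{L^k\prod_j|\im z_j|}.
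\ee

Cumulants are polynomials in the moments, each monomial containing every $z_j$ once. Bounds of the form (\ref{moments}) are stable under products, because $l!\,(k-l)!\le k!$ and
\[
PP'-\sum_{l+l'<k}P_lP'_{l'}=R_kP'+\sum_{l<k}P_lR'_{k-l}
\]
for two expansions with terms $P_l,P'_l$ and remainders $R_k,R'_k$. The cumulants of $\delta_T$ therefore have expansions with the same bounds.

It remains to identify their terms. By (\ref{duh}), the formal moments $\sum_k\hbar^kM_k$ evolve with the generator $\cL^0+\hbar\cL^1$. Apply this generator to $\exp\sum_jy_j\varphi'(z_j)$, expanded in the $y_j$, and take the logarithm of the mean. The operator $\cL^0$ gives the transport term $\sum_j\partial_j(w(z_j)W)$ and the two sources $S_{\frac12,1}$ and $S_{0,2}$. The part $\frac12\varphi'^2$ of $b$ gives the first term of (\ref{source}) and the primed sum. The part $\kappa\varphi''$ gives the second term, and $Q$ gives the last line.

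Thus the coefficient of $\hbar^k$ in the $n$-th cumulant obeys (\ref{rec}) with $2g-2+n=k$. It vanishes for $g<0$, by induction on $k$. Restoring $W_{0,1}=w_T$ completes the proof of Theorem 1.

\section*{Appendix C: limits of the coefficients}
\setcounter{equation}{0}\renewcommand{\theequation}{C.\arabic{equation}}

We prove Lemma 1. Let $\Psi_\sigma(z)=z+\sigma w_T(z)$, and define
\be
\widehat W_{g,n}(\sigma;z_I)=W_{g,n}\big(T-\sigma;\Psi_\sigma(z_1),\dots,\Psi_\sigma(z_n)\big)\prod_j\Psi_\sigma'(z_j).
\ee
Define $\widehat S_{g,n}$ in the same way. The recursion becomes
\be\label{hat}
\widehat W_{g,n}(\sigma)=\widehat W_{g,n}(\sigma_0)+\int_\sigma^{\sigma_0}\widehat S_{g,n}(\sigma')\,d\sigma' .
\ee
For order $k\ge1$, the source $\widehat S_{g,n}$ is built from the $\widehat W$ of orders $0,\dots,k-1$. The only operations are products, derivatives, and division by $\Psi_\sigma'$ or by $\Psi_\sigma(z_i)-\Psi_\sigma(z_j)$. These do not involve the constants $c_N$. The maps $\Psi_\sigma-\sigma c_N$ converge to $z+\sigma w$, which is injective by Hurwitz's theorem.

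At order zero,
\be
\widehat W_{\frac12,1}=\kappa\,\partial\log\frac{\Psi_T'}{\Psi_\sigma'},\qquad
\widehat W_{0,2}=\frac2\beta\,\partial_1\partial_2\log\frac{\Psi_T[z_1,z_2]}{\Psi_\sigma[z_1,z_2]} .
\ee
If $T\to\infty$, then $\Psi_T/T-c_N\to w$. A non-constant $w$ is thus injective, and both expressions converge, with $w$ in place of $\Psi_T$. In the bulk example, $\Psi_T=\frac12(z+\sqrt{z^2-4NT})=\frac z2\pm i\sqrt{NT}+o(1)$ in the two half-planes, and the contribution of $\Psi_T$ tends to zero.

At order $k\ge1$, we apply Theorem 1 at time $T-\sigma_0$, together with the Schwarz--Pick inequality $|\Psi'|/|\im\Psi|\le1/|\im z|$. This gives
\be
|\widehat W_{g,n}(\sigma_0;z_I)|\le C_{k}\,\big[\sigma_0\min_j(\im w_T(z_j))^2\big]^{-k}\prod_j|\im z_j|^{-1},
\ee
which tends to zero as $\sigma_0\to\infty$, uniformly along the sequence. For fixed $\sigma_0$, the integral in (\ref{hat}) converges by induction on $k$, locally uniformly in $\sigma$ and in the $z_j$. Letting $\sigma_0\to\infty$ proves the lemma.

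\end{document}
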